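\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\newenvironment{proofclaim}{\noindent\emph{Proof.}\ }{\hfill$\Diamond$\vspace{1em}}

\title{Existence of crossing Schnyder woods on the torus\\ without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves and L\'ev\^eque proved that a toroidal map admits a crossing
Schnyder wood exactly when it is essentially 3-connected and does not belong to
an explicit family of square grids. Their proof contracts edges, and then undoes
the contractions through a long case analysis. We give a short and
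self-contained proof in which the map is never modified. We take an orientation
from Hall's theorem and improve it using one elementary fact: a monochromatic
cycle of the map, or of its dual, can be reversed.
\end{abstract}

\section{Introduction}

Schnyder woods were introduced for planar triangulations~\cite{Sch89} and later
extended to 3-connected planar maps~\cite{Fel01,Mil02}. Gon\c{c}alves and
L\'ev\^eque~\cite{GL14} carried them over to the torus, where the same local rule
can be imposed at every vertex. Their existence theorem underlies periodic
orthogonal surfaces and grid drawings~\cite{GL14}, the optimal encoding of
toroidal triangulations~\cite{DGL15}, and a bijection for essentially 3-connected
toroidal maps~\cite{BFL19}. The purpose of this paper is to give a simpler proof
of that theorem.

We follow the conventions of~\cite{Lev17}. A \emph{toroidal map} $G$ is a graph
embedded on the torus, with faces homeomorphic to open disks, whose universal
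cover $G^\infty$ is a simple graph. It is \emph{essentially 3-connected} if
$G^\infty$ is 3-connected. Colors are taken modulo $3$. Sectors around a vertex
are read counterclockwise and include their two bounding edges.

\begin{definition}[Schnyder wood]
A \emph{Schnyder wood} of a toroidal map gives each edge either one direction
and one color, or both directions and a different color for each, in such a way
that:
\begin{itemize}
\item each vertex $v$ has exactly one outgoing edge $e_i(v)$ of each color $i$,
the edges $e_0(v),e_1(v),e_2(v)$ are in counterclockwise order, and the edges
entering $v$ in color $i$ lie in the sector from $e_{i+1}(v)$ to $e_{i-1}(v)$;
\item no face is bounded by a monochromatic cycle.
\end{itemize}
\end{definition}

An \emph{$i$-cycle} is a directed cycle of color $i$. Two monochromatic cycles
\emph{cross} if they meet and neither is the reversal of the other. A Schnyder
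wood is \emph{crossing} (resp.\ \emph{intersecting}) if every monochromatic cycle
crosses (resp.\ meets) a cycle of each of the two other colors. It is
\emph{half-crossing} if some two cycles of different colors cross. A toroidal
map is \emph{basic} if it consists of a non-contractible cycle on $n\ge1$
vertices together with $n$ homologous loops, one at each vertex. We prove the
following, which is the main existence theorem of~\cite{Lev17}.

\begin{theorem}[\cite{GL14,Lev17}]\label{th:main}
A toroidal map admits a crossing Schnyder wood if and only if it is essentially
3-connected and not basic. Every basic map admits an intersecting Schnyder wood.
\end{theorem}

To our knowledge, the only previous proof for general maps is the one
of~\cite{GL14,Lev17}. It shows that a non-basic map can be contracted to one of
two small maps while staying essentially 3-connected, and then that the crossing
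property survives each decontraction. The last step splits into more than twenty
local configurations, each with subcases depending on the routes of the
monochromatic cycles; one configuration is treated in full in~\cite{Lev17}.

Simpler proofs are known for triangulations. Gon\c{c}alves, Knauer and
L\'ev\^eque~\cite{GKL19} turn a 3-orientation into a half-crossing Schnyder wood
by reversing non-contractible cycles, and they remark that this step extends to
essentially 3-connected maps. L\'ev\^eque~\cite{Lev17} then reaches a crossing
Schnyder wood by flipping regions bounded by monochromatic paths, and he leaves
open whether this method works beyond triangulations. Castelli Aleardi, Fusy, Ko
and Puscasu~\cite{CFKP25} treat simple triangulations with canonical orderings.

Our proof follows the two-step plan of~\cite{GKL19,Lev17}, and it shows that the
plan works for all maps. Two ideas keep it short. First, we reverse cycles of the
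dual as well as of the primal, so that a half-crossing Schnyder wood comes from a
single extremal choice. Second, we never describe the region that is flipped in
the second step. It is defined as the smallest flippable set containing one
angle, and everything we need to know about it follows from the reversal lemma
(Lemma~\ref{lem:reverse}). The only results used without proof are Hall's
theorem, Euler's formula and elementary plane topology.

Sections~\ref{sec:labelings} and~\ref{sec:transformations} set up labelings and
their transformations. Section~\ref{sec:half} produces a half-crossing Schnyder
wood. Section~\ref{sec:crossing} makes it crossing, unless two colors run along
the same cycles in opposite directions. Section~\ref{sec:proof} deals with that
last situation, in which the basic maps appear, and proves Theorem~\ref{th:main}.

\section{Schnyder woods in the universal cover}\label{sec:labelings}

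\subsection{Angle labelings}

We use the language of angle labelings~\cite{Fel03,GKL19}, which treats $G$ and
its dual alike. The map $G^\infty$ is drawn periodically in the plane, and
\emph{translations} are those of its lattice of periods. A \emph{node} is a
vertex or a face of $G^\infty$. Around each edge there are four nodes, namely its
two ends and its two sides (a face lying on both sides counts twice), separated
by four angles. Two angles follow each other counterclockwise around a node
exactly when they follow each other clockwise around an edge.

\begin{definition}[Labeling]
A \emph{labeling} assigns an element of $\mathbb Z_3$ to each angle of $G^\infty$
so that, counterclockwise around each node and clockwise around each edge, the
label increases by $1$ exactly three times and is otherwise constant.
\end{definition}

If the label goes from $i+1$ to $i-1$ when we cross an edge $e$ counterclockwise
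around a node $p$, we say that $p$ has an \emph{$i$-arrow} on $e$. The arrow
points to the node of $e$ opposite to $p$. It has an angle of $p$ with label
$i+1$ \emph{on its right}, and one with label $i-1$ \emph{on its left}. It is
\emph{primal} if $p$ is a vertex and \emph{dual} if $p$ is a face.

Each node has one arrow of each color, in counterclockwise order. Each edge
carries one arrow of each color, in clockwise order, and its fourth node is
called its \emph{target}. An edge with an $i$-arrow from $p$ to $p'$ is therefore
of one of the following three kinds. The two angles at $p'$ are the \emph{head
angles} of the arrow.

\begin{center}
\begin{tabular}{l|c|c|c}
target & $(i+1)$-arrow from & $(i-1)$-arrow from & head labels (left, right)\\
\hline
$p'$ & left node & right node & $(i,\ i)$\\
left node & $p'$ & right node & $(i-1,\ i)$\\
right node & left node & $p'$ & $(i,\ i+1)$
\end{tabular}
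\end{center}

An \emph{$ij$-edge} is an edge with two primal arrows, of colors $i$ and $j$. An
\emph{$i$-path}, primal or dual, is obtained by following $i$-arrows. The table
shows that an $i$-arrow enters its head in the sector from the $(i+1)$-arrow to
the $(i-1)$-arrow. It also gives the following rules for an $i$-path $P$.

\begin{itemize}
\item[(R1)] At an inner node of $P$, the $(i+1)$-arrow leaves on the left of $P$
and the $(i-1)$-arrow leaves on the right, unless it goes backward along $P$. An
$(i+1)$-arrow enters $P$ from the right and an $(i-1)$-arrow enters from the
left, unless it goes backward along $P$.
\item[(R2)] Among paths of the other kind (dual if $P$ is primal, and
conversely), those of color $i$ never cross $P$, those of color $i+1$ cross it
only from left to right, and those of color $i-1$ only from right to left.
\end{itemize}

\begin{lemma}\label{lem:acyclic}
A labeling has no monochromatic cycle in $G^\infty$ or in its dual. The three
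monochromatic paths starting from a vertex have no other common vertex, even
pairwise.
\end{lemma}

\begin{proof}
By (R2), an $i$-cycle traps the $i$-paths of the other kind that start inside it.
So it encloses a strictly smaller $i$-cycle, and this cannot go on forever.

If the $i$-path and the $(i+1)$-path from a vertex meet again, then initial parts
of them bound a disk. If the disk is on the left of the $(i+1)$-path, it traps
the dual $i$-paths by (R2). Otherwise it traps the dual $(i-1)$-paths. In both
cases it contains a dual monochromatic cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:wood}
The Schnyder woods of $G$ are exactly the sets of primal arrows of periodic
labelings.
\end{lemma}

\begin{proof}
A periodic labeling gives a Schnyder wood by the table and
Lemma~\ref{lem:acyclic}. Conversely, given a Schnyder wood, give label $i$ to the
angles between $e_{i+1}(v)$ and $e_{i-1}(v)$. The condition on labelings then
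holds around vertices and around edges. Around a face, the number of increases is
a multiple of $3$. It is not zero, for otherwise the face would be the target of
all its edges and its boundary would be a monochromatic cycle. If $G$ has $n$
vertices, $m$ edges and $f$ faces, these numbers sum to $3m-3n=3f$, so each of
them is $3$.
\end{proof}

From now on we identify Schnyder woods with periodic labelings.

\subsection{Monochromatic lines}

An \emph{orientation} is a choice of a target for each edge of $G^\infty$ that
leaves exactly three arrows at each node. These are the orientations of the
primal-dual completion studied by Felsner~\cite{Fel04}. Since the plane is simply
connected, each orientation comes from a labeling, which is unique up to an
additive constant. A labeling is \emph{weakly periodic} if its orientation is
periodic. In that case each translation adds a constant to the labels.

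An \emph{$i$-line} is a two-way infinite $i$-path, primal or dual, that is
invariant under a non-zero translation. Two lines are \emph{parallel} if they are
invariant under a common non-zero translation; they may go in opposite
directions. Lines that are not parallel must meet or cross.

\begin{lemma}\label{lem:lines}
In a weakly periodic labeling, the following hold.
\begin{enumerate}
\item[(i)] Every monochromatic path runs into a line. All lines of a given color,
primal or dual, are parallel.
\item[(ii)] Two parallel lines that meet or cross are equal, or each is the
reversal of the other.
\end{enumerate}
Consequently, a Schnyder wood is crossing if and only if no two colors have
parallel lines.
\end{lemma}

\begin{proof}
(i) The translations that preserve colors form a subgroup of index at most $3$.
So two nodes of the path differ by such a translation, which is not zero by
Lemma~\ref{lem:acyclic}, and the path is periodic from there on. Two $i$-lines of
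the same kind that meet are equal, and a primal $i$-line never crosses a dual
one.

(ii) A primal line and a dual line can cross in one direction only, so they do
not cross if they are parallel. Suppose that an $(i+1)$-line meets a parallel
$i$-line of the same kind and is not its reversal. By (R1) it leaves the $i$-line
on the left and never comes back, contradicting periodicity.

The last statement follows because the primal lines of a Schnyder wood are the
lifts of its monochromatic cycles.
\end{proof}

\section{Transformations between labelings}\label{sec:transformations}

\subsection{Flips}

The next operation is the usual reversal of a $0$-homologous oriented
subgraph~\cite{Pro93,Fel04,GKL19}, written in terms of angles.

\begin{definition}[Closed set]
The angle on the right of an arrow \emph{forces} the angle on its left. A set $X$
of angles is \emph{closed} if it contains every angle forced by one of its
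elements. To \emph{flip} $X$ is to subtract $1$ from the labels of its elements.
\end{definition}

Unions and intersections of closed sets are closed. List the angles of an edge
counterclockwise as $a_1,a_2,a_3,a_4$, starting from the target. Then $a_{k+1}$
forces $a_k$, so $X$ is closed exactly when it contains an initial segment of
each such list.

\begin{lemma}\label{lem:flip}
Flipping a closed set $X$ gives a labeling. At each node, the $i$-arrow turns
counterclockwise past the angles of $X$ with label $i-1$. In particular, the new
$i$-arrow lies in the sector from the old $i$-arrow to the old $(i+1)$-arrow. If
both angles of an arrow are in $X$, the arrow stays and only its color changes.
\end{lemma}

\begin{proof}
On each edge, the flip moves the target counterclockwise past the angles of $X$.
So the label still increases by $0$ or $1$ at each step, and the total increase
around each node is unchanged. Two counterclockwise consecutive angles of a node
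with the same label are the angles $a_1,a_4$ of an edge. Hence $X$ contains an
initial part of each run of equal labels around the node, and the other
statements follow.
\end{proof}

We also use a flip of a single angle, in either direction. Suppose that the two
edges of an angle between a vertex $v$ and a face $g$ have targets $g$ and $v$
respectively. Exchanging these targets gives another orientation, and only the
label of this angle changes. The arrow of $v$ on the first edge moves to the
second edge and keeps its color, and no other primal arrow is affected. We say
that the arrow \emph{slides}. This is a split followed by a merge, in the sense
of Bonichon, Felsner and Mosbah~\cite{BFM07}.

\subsection{Reversing a line}

Let $L$ be an $i$-line, primal or dual. We would like to flip all the angles on
its left, but the edges of $L$ that carry a backward arrow require a correction.
The target of such an edge lies on one side of $L$, and we call the head angle on
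that side \emph{special}. By the table, a special angle has label $i-1$ if it is
on the left of $L$, and label $i+1$ if it is on the right. Let
\[
X(L)=\{\text{non-special angles on the left of $L$}\}\cup
\{\text{special angles on the right of $L$}\}.
\]

\begin{lemma}\label{lem:reverse}
The set $X(L)$ is closed, and flipping it has the following effect.
\begin{enumerate}
\item[(i)] The reversal of $L$ becomes an $(i+1)$-line, and $L$ is no longer a
line.
\item[(ii)] An edge not used by $L$ keeps its target unless it has a special
angle. In that case it has only one, and its target moves from the node of this
angle that is on $L$ to the other node of this angle.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an edge not used by $L$. Its four angles are on the same side of $L$.
Suppose that one of them is special, at the node $p$ of $L$. On that side of $L$,
the outgoing and incoming edges of $L$ carry two consecutive arrows of $p$. So
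$p$ has no arrow on our edge, and is its target. As $p$ has only one special
angle, so does the edge. This angle is $a_4$ if the edge is on the left of $L$,
and $a_1$ if it is on the right. Thus $X(L)$ contains $\{a_1,a_2,a_3\}$ or
$\{a_1\}$ respectively, which are initial segments. This also proves (ii).

Now consider an edge of $L$, with angles $t_l,t_r$ at its tail and $h_l,h_r$ at
its head (left and right). At most one of $t_l,t_r$ is special, so $X(L)$
contains an initial segment of $(t_l,t_r)$. The three rows of the table give:
\begin{center}
\begin{tabular}{l|c|c}
target & $(a_1,a_2,a_3,a_4)$ & head angles in $X(L)$\\
\hline
head & $(h_l,t_l,t_r,h_r)$ & $h_l$\\
left node & $(t_l,t_r,h_r,h_l)$ & none\\
right node & $(h_r,h_l,t_l,t_r)$ & $h_r,h_l$
\end{tabular}
\end{center}
Each time $X(L)$ contains an initial segment of the list, so it is closed. Each
time the new labels of $(h_l,h_r)$ are $(i-1,i)$, which is a backward
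$(i+1)$-arrow.

Finally, some node of $L$ has an edge on the left of $L$. There $t_l$ is flipped
and gets label $i+1$, so $L$ is not a new $i$-line. Some node of $L$ has an edge
on the right. There $t_r$ keeps label $i+1$, so $L$ is not a new $(i-1)$-line.
\end{proof}

\section{Existence of half-crossing Schnyder woods}\label{sec:half}

Essential 3-connectivity is needed only to get a first orientation. We use the
standard combination of Euler's formula and Hall's theorem~\cite{Hal35}: a finite
bipartite graph has a matching covering one side if every subset of that side has
at least as many neighbors as elements.

\begin{lemma}\label{lem:hall}
If $G$ is essentially 3-connected, then $G^\infty$ has a periodic orientation.
\end{lemma}

\begin{proof}
Let $Q$ be the angle map of $G^\infty$, that is, the bipartite plane graph on the
nodes with one edge for each angle. Its faces are quadrangles, one for each edge
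of $G^\infty$. A cycle of $Q$ of length at most $4$ meets $G^\infty$ in at most
two vertices, so it encloses no vertex. As $G^\infty$ is simple, it follows that
$Q$ is simple and that its $4$-cycles are faces. In particular, two nodes have at
most two common neighbors in $Q$.

Let $S$ be a finite set of nodes, and let $k_e$ be the number of nodes of the
edge $e$ that are in $S$. We claim that
\begin{equation}\label{eq:hall}
\sum_e\max(k_e-1,0)\le 3|S|.
\end{equation}
Say that $q$ quadrangles have all their nodes in $S$, and that $d$ quadrangles
meet $S$ in exactly two opposite nodes. Let $H$ be obtained from $Q[S]$ by
joining each of these $d$ pairs by a new path of length $2$ inside its
quadrangle. Then $H$ is a simple bipartite plane graph with $n'=|S|+d$ vertices
and, say, $m'$ edges. Its only $4$-cycles are the $q$ full quadrangles, since a
$4$-cycle through a new path would give its ends a third common neighbor in $Q$.
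Euler's formula, applied to each component, gives $2m'\ge6(m'-n')-2q$, that is,
$2m'-q\le3n'$. Counting the edges of $H$ from the quadrangles shows that the left
side of~(\ref{eq:hall}) equals $2m'-q-3d$. This is at most $3n'-3d=3|S|$.

Now let $S$ be a set of vertices and faces of $G$, and count $k_e$ with
multiplicity. Apply~(\ref{eq:hall}) to an $N\times N$ block of lifts of $S$,
divide by $N^2$ and let $N$ grow. This shows that~(\ref{eq:hall}) holds in $G$.
Equivalently, at least $\sum_{p\in S}(\deg p-3)$ edges are incident to $S$. All
degrees are at least $3$, and by Euler's formula the sum of $\deg p-3$ over all
vertices and faces is the number of edges. By Hall's theorem we can assign each
edge to one of its ends or sides so that each $p$ receives $\deg p-3$ edges.
These are the required targets.
\end{proof}

\begin{proposition}\label{prop:half}
An essentially 3-connected toroidal map admits a Schnyder wood in which the lines
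of some color are parallel to no line of another color.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:hall} and~\ref{lem:lines}, some weakly periodic labeling has a
line. Rotate the plane so that this line is horizontal. Call a horizontal line
\emph{wrong} if it is primal and goes east, or is dual and goes west. Among the
weakly periodic labelings that have a horizontal line, choose one with the fewest
wrong lines up to translation.

Suppose that there is a wrong line $L$. Its distinct translates are disjoint by
Lemma~\ref{lem:lines}(ii). Flipping $X(L)$ changes only the targets of edges used
by $L$ and of edges whose target is on $L$. So we can make this change along all
translates of $L$ at once, and we obtain a periodic orientation. In it, the
reversal of $L$ is a line and $L$ is not.

Let $M$ be a horizontal line of the new labeling that is not a translate of the
reversal of $L$. By Lemma~\ref{lem:lines}(ii), $M$ lies in the strip between two
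consecutive translates of $L$. No arrow of $M$ has a special angle on its left or
right. This is clear if $M$ is of the same kind as $L$, and it follows from
Lemma~\ref{lem:reverse}(ii) otherwise. So the labels beside the arrows of $M$
have all changed by the same constant, and $M$ was already a line. The number of
wrong lines has thus decreased, a contradiction.

Hence primal horizontal lines go west and dual ones go east. Let $i$ be a color
whose lines are horizontal, and let $L$ be a primal $i$-line. Suppose that the
$(i-1)$-lines are horizontal too. As $L$ is not the reversal of a line, an
$(i-1)$-path $P$ starting on $L$ leaves it to the north and runs into an
$(i-1)$-line $L'$ north of $L$. By (R2), dual $(i+1)$-paths cross $L$ only
northward and $L'$ only southward. So there is a dual $(i+1)$-line between $L$
and $L'$, and it goes east. The path $P$ crosses it from right to left,
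contradicting (R2).

Any two colors are consecutive, so exactly one color has horizontal lines. Every
translation must preserve this color, and therefore preserves the labeling. So
the labeling is a Schnyder wood.
\end{proof}

\section{From half-crossing to crossing}\label{sec:crossing}

In this section and the next, lines and paths are primal unless we say otherwise.

\subsection{The band of a line}

Consider a Schnyder wood whose lines are not all parallel, and an $i$-line $L$.
Let $L^*$ be the first dual $i$-line on the left of $L$, and let $N(L)$ be the
set of vertices strictly between $L$ and $L^*$.

\begin{lemma}\label{lem:band}
The line $L$ is on the left of $L^*$. The $i$-path from any vertex of $N(L)$
reaches $L$ from the left.
\end{lemma}

\begin{proof}
Take a line that is not parallel to $L$. It crosses both $L$ and $L^*$. By (R1)
and (R2), it crosses one of them from left to right and the other from right to
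left. So $L$ and $L^*$ go in opposite directions, which proves the first
statement. An $i$-path from $N(L)$ cannot cross $L^*$. If it did not reach $L$,
it would run into an $i$-line between $L$ and $L^*$. The dual $i$-paths trapped
between that line and $L$ would contradict the choice of $L^*$.
\end{proof}

The \emph{band} of $L$ is the closed set $B(L)=X(L)\cap X(L^*)$. Two properties
follow directly from the definitions.

\begin{itemize}
\item[(B1)] The band consists of the non-special angles between $L$ and $L^*$,
and of some angles with label $i+1$ that are special on the right of $L$ or of
$L^*$.
\item[(B2)] A special angle of $L^*$ at a vertex $u$ is bounded by an edge that
$L^*$ crosses. Seen from $u$, this is the clockwise side of the angle if $u$ is
on the left of $L^*$, and its counterclockwise side if $u$ is on the right.
\end{itemize}

\subsection{Opening a monochromatic cycle}

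A $1$-line $K$ is \emph{clean} if every vertex of $K$ whose $0$-arrow lies on a
$02$-edge has its $2$-arrow going backward along $K$. In a triangulation no edge
has two primal arrows, so the hypothesis on $K$ in the next statement is
automatic.

\begin{proposition}\label{prop:open}
Suppose that $G$ has a Schnyder wood whose $0$-lines and $1$-lines are horizontal
and whose $2$-lines are not. If some clean $1$-line $K$ is not the reversal of a
$0$-line, then $G$ has a crossing Schnyder wood.
\end{proposition}

The idea is to break a $0$-cycle at a vertex where a $2$-cycle meets it, by
flipping as few angles as possible, and to repeat this until no horizontal
$0$-line is left.

\medskip
\begin{proof}
We may assume that $K$ goes west. By (R1), the $2$-lines then go south and the
$0$-lines go east. Let $Z$ be the first $0$-line north of $K$. From a vertex on
$K$, or between $K$ and $Z$, the $0$-path reaches $Z$ from the south. So by
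Lemma~\ref{lem:band}:
\begin{equation}\label{eq:free}
\text{no vertex on $K$ or between $K$ and $Z$ lies in a translate of $Z\cup N(Z)$.}
\end{equation}

Let $Y$ be a $2$-line. Its left and right sides are called \emph{east} and
\emph{west}. Let $a$ be the first vertex of $Y$ on $Z$, and let $c$ be the angle
on the left of the $0$-arrow of $a$. This angle has label $2$, and it lies north
of $Z$ and east of $Y$. It is not special for $Y$ or $Y^*$, because of its label.
It is not special for $Z$, because $a$ has an edge north of $Z$. It is not
special for $Z^*$, by (B2). Hence $c\in B(Z)\cap B(Y)$.

Let $X_0$ be the set of angles reached from $c$ by chains of forcings, including
$c$. Since bands are closed,
\[
X_0\subseteq B(Z)\cap B(Y).
\]
Let $X$ be the union of the translates of $X_0$. It is closed and periodic, so
flipping it gives a Schnyder wood. We call the arrows and lines of this wood
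\emph{new}.

\begin{claim}\label{cl:moves}
\begin{enumerate}
\item[(a)] The $0$-arrows and $1$-arrows move only at vertices in translates of
$Z\cup N(Z)$. At a vertex of $Z$ they do not move to the south of $Z$, and the
new $0$-arrow does not go backward along $Z$.
\item[(b)] At a vertex of $Y$, the new $0$-arrow and $2$-arrow do not leave to
the west of $Y$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
We use Lemma~\ref{lem:flip}. The $0$-arrows and $1$-arrows turn past angles with
labels $2$ and $0$. By (B1), such angles of $B(Z)$ lie between $Z$ and $Z^*$. To
turn backward along $Z$, a $0$-arrow would have to reach a $01$-edge of $Z$ and
pass its left head angle, which is special and hence not in $X$. This proves (a).
Similarly, the angles of $B(Y)$ with label $2$ lie between $Y$ and $Y^*$, and a
$2$-arrow turns at most as far as the old $0$-arrow. This proves (b).
\end{proofclaim}

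\begin{claim}\label{cl:invariant}
In the new wood, $K$ is a clean $1$-line that is not the reversal of a $0$-line,
and the $2$-lines are not horizontal.
\end{claim}

\begin{proofclaim}
By~(\ref{eq:free}), the $0$-arrows and $1$-arrows of the vertices of $K$ do not
move. Suppose that the $0$-arrow from $y\in K$ to $u$ lies on a new $02$-edge.
At $u$, this edge is in the sector from the old $1$-arrow to the old $2$-arrow,
and also in the sector from the old $2$-arrow to the old $0$-arrow. So it was
already a $02$-edge, and the old $2$-arrow of $y$ goes backward along $K$. That
arrow has not moved, since it would have turned to the right of $K$, contradicting
(R1). So $K$ is still clean.

Suppose that $M$ is a horizontal new $2$-line. By Lemma~\ref{lem:flip} and (R1),
old $2$-arrows never leave $M$ on its left, and old $0$-arrows never leave it on
its right. As $Y$ crosses $M$ southward, $M$ goes east. So old $0$-paths starting
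on $M$ never get south of $M$. By Lemma~\ref{lem:band}, $M$ therefore avoids all
translates of $N(Z)$.

Since $M$ is not an old $2$-line, one of its arrows has moved. The angle on the
right of this arrow is in $X$, and after a translation we may assume that it is
in $B(Z)$. By (B1) and (B2), either the arrow starts on $Z$, or it crosses $Z^*$
toward $Z\cup N(Z)$. In both cases $M$ meets $Z$. As $Z$ never gets south of $M$,
the line $M$ can leave $Z$ only to the south. It could not come back, because by
Claim~\ref{cl:moves}(a) no new $2$-arrow enters $Z$ from the south. So $M=Z$.

Now take a vertex of $Z$ that has an edge south of $Z$. The angle on the right of
its old $0$-arrow is not special for $Z$, and by (B2) it is not special on the
right of a dual $0$-line. So it is not in $X$, and the $2$-arrow of this vertex
has not turned as far as the outgoing edge of $Z$. This contradicts $M=Z$.
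\end{proofclaim}

\begin{claim}\label{cl:done}
If the new $0$-lines are not horizontal, then the new wood is crossing.
\end{claim}

\begin{proofclaim}
Suppose not. Then the new $0$-lines and $2$-lines are parallel. They cross $K$ in
opposite directions, and by Claim~\ref{cl:moves}(b) neither can cross $Y$ from
east to west. So they are parallel to $Y$.

Let $M$ be a new $0$-line, and let $w$ be a vertex at which it leaves $Z$. The
$0$-arrow of $w$ has moved, so the angle $b$ on its right is in $X$. After
translating $M$ and $w$, we may assume that $b\in X_0$. Then $w$ is still on $Z$,
and it is in $Y\cup N(Y)$ by (B1). By Claim~\ref{cl:moves}(b) and periodicity,
\begin{equation}\label{eq:east}
\text{$M$ has no vertex or edge west of $Y$.}
\end{equation}

\emph{The line $M$ contains $a$.} Consider the set $X(M)$ in the new wood, where
it is closed. The edge of $Z$ leaving $w$ is not an edge of $M$, by
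Claim~\ref{cl:moves}(a), so it is on the right of $M$. Hence $b$ is not a head
angle of $M$, and $b\notin X(M)$. But $b$ is reached from $c$ by a chain of
forcings inside $X$, and by Lemma~\ref{lem:flip} these forcings remain valid in
the new wood. So $c\notin X(M)$, and $a$ is not on the left of $M$. Together
with~(\ref{eq:east}), this gives $a\in M$.

\emph{The first vertex $z$ of $M$ on $Z$ belongs to $Y$.} Otherwise $z$ comes
after $a$ on $Z$. Consider the quadrant bounded by the part of $Y$ before $a$ and
the part of $Z$ after $a$. By Claim~\ref{cl:moves}, $M$ stays in this quadrant
from $z$ until it reaches $a$. It cannot enter $a$ backward along $Z$. Every
other edge of $a$ in the quadrant carries an old $2$-arrow pointing to $a$. But a
$0$-arrow never turns as far as the old $2$-arrow of its vertex, a contradiction.

Let $y$ be the last vertex of $M$ on $K$. By~(\ref{eq:free}), the arrows of $M$
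from $y$ to $z$ are old $0$-arrows. Such an arrow enters $Y$ from the west or
backward along $Y$. Since $z\in Y$, it follows from~(\ref{eq:east}) that $M$ runs
backward along $Y$ all the way from $y$ to $z$. In particular, the $0$-arrow of
$y$ lies on an old $02$-edge. As $K$ is clean, $Y$ comes to $y$ from the north
and leaves it eastward along $K$. So the edges of $y$ south of $K$, and the edge
of $K$ leaving $y$, are all west of $Y$. By (R1), applied to $K$ in the new wood,
$M$ enters $y$ through one of these edges. This contradicts~(\ref{eq:east}).
\end{proofclaim}

If the new $0$-lines are horizontal, then by Claim~\ref{cl:invariant} we can
repeat the operation with the same line $K$. This process stops. Otherwise some
Schnyder wood would occur twice. Between the two occurrences, any two consecutive
angles would be flipped equally often, and hence so would all angles. But each
round flips some angle, and by~(\ref{eq:free}) no round flips an angle with label
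$0$ at a vertex of $K$. When the process stops, the wood is crossing by
Claim~\ref{cl:done}.
\end{proof}

\section{Proof of existence}\label{sec:proof}

Reflecting the plane and exchanging colors $0$ and $1$ turns the Schnyder woods
of $G$ into those of its mirror image. We refer to this as \emph{mirror
symmetry}.

\begin{lemma}\label{lem:basic}
Suppose that $G$ has a Schnyder wood whose $1$-cycles are exactly the reversals
of its $0$-cycles, and whose $2$-lines are not parallel to them. If $G$ has no
crossing Schnyder wood, then $G$ is basic.
\end{lemma}

\begin{proof}
Call the $0$-cycles \emph{rows}, drawn going east, and call the $2$-cycles
\emph{columns}. Every row meets every column, and they share no edge. At a vertex
of a row, the incoming $2$-arrows are exactly on the edges north of the row, and
these edges have that vertex as their target. The edges of a row have their
targets on the north side.

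In each row, choose a vertex with an edge to the north and call it a \emph{gate}.
Slide the $0$-arrow of each gate to its first north edge in counterclockwise
order. The $1$-arrows and $2$-arrows do not move. Every new $0$-cycle contains a
gate, where it meets a $1$-cycle without being its reversal. So by
Lemma~\ref{lem:lines}(ii) it is not parallel to the rows. As the new wood is not
crossing, it is parallel to the columns. It therefore meets every row, and it can
leave a row only at the gate. By Lemma~\ref{lem:lines}(ii) again:
\begin{equation}\label{eq:gates}
\begin{array}{c}
\text{if a column contains one gate, then its reversal is a new $0$-cycle}\\
\text{and it contains all the gates.}
\end{array}
\end{equation}

Let $Y$ be any column, and choose one gate on $Y$. By~(\ref{eq:gates}), $Y$ meets
each row only at its gate, and enters it through the first north edge. Moreover,
at a vertex of $Y$ that is on no row, the original $0$-arrow goes backward along
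$Y$. By mirror symmetry, $Y$ also enters each row through the last north edge,
and at a vertex of $Y$ that is on no row the $1$-arrow also goes backward along
$Y$. Two arrows of a vertex cannot use the same edge. So every vertex of $Y$ is
on a row, and no $2$-arrow enters $Y$ except along $Y$.

Since every $2$-path runs into a column, every vertex is on a column, and hence
on a row. So every primal arrow lies on a row or a column. Thus $G$ is the union
of its rows and columns, and each row meets each column exactly once. If there
were two rows and two columns, we could choose two gates on different columns,
contradicting~(\ref{eq:gates}). So either there is one row and the columns are
loops, or there is one column and the rows are loops. In both cases $G$ is basic.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:main}.}\
In a basic map, color the long cycle $0$ eastward and $1$ westward, and color the
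loops $2$ southward. This is an intersecting Schnyder wood. The cycles of a basic
map have only two directions, so by Lemma~\ref{lem:lines} none of its Schnyder
woods is crossing.

($\Longrightarrow$) Suppose that $G$ has a crossing Schnyder wood. We have just
seen that $G$ is not basic. Delete two vertices from $G^\infty$. By
Lemma~\ref{lem:acyclic}, each remaining vertex keeps one of its three infinite
monochromatic paths. The faces are bounded, so some cycle of $G^\infty$ surrounds
the deleted vertices and avoids them, and there is only one infinite component.
Hence $G$ is essentially 3-connected.

($\Longleftarrow$) Let $G$ be essentially 3-connected, with no crossing Schnyder
wood. We show that $G$ is basic. In the wood given by
Proposition~\ref{prop:half}, the two other colors must have parallel lines. So,
after shifting the colors and rotating the plane, $G$ has a Schnyder wood whose
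$0$-lines and $1$-lines are horizontal and whose $2$-lines are not. Among such
woods, choose one that maximizes the total number of $0$-cycles and $1$-cycles.

Suppose that some $1$-line $K$ is not the reversal of a $0$-line. We make it
clean. Let $y$ be a vertex of $K$ whose $0$-arrow lies on a $02$-edge and whose
$2$-arrow does not go backward along $K$. The incoming edge of $K$ at $y$ lies
strictly between the $2$-arrow and the $0$-arrow of $y$. So the edge just
clockwise of the $0$-arrow has target $y$, while the $02$-edge has its target on
the right of the $0$-arrow. We can therefore slide the $0$-arrow clockwise, and
it then lies on a $01$-edge. Do this at all such vertices $y$ and their
translates; these slides involve distinct edges.

Now $K$ is clean. The $1$-lines and $2$-lines are unchanged. The old $0$-lines
are still there, since they avoid $K$ and its translates. By maximality, $K$ has
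not become the reversal of a $0$-line. So Proposition~\ref{prop:open} gives a
crossing Schnyder wood, a contradiction.

Hence every $1$-line is the reversal of a $0$-line. By mirror symmetry, every
$0$-line is the reversal of a $1$-line. By Lemma~\ref{lem:basic}, $G$ is basic.
\hfill$\Box$

\section{Conclusion}

Connectivity enters the construction only through the counting argument of
Lemma~\ref{lem:hall}. Everything after that takes place among the orientations of
the given map. The proof is constructive, but it does not give a linear time
algorithm, as is known for triangulations~\cite{Lev17,CFKP25}. It would be
interesting to know whether the flips of Proposition~\ref{prop:open} can be
organized to reach that bound for all essentially 3-connected toroidal maps.

\end{document}
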